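\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\pinf}{1/p^\infty}

\begin{document}

\title{Perfectoid Nullstellensatz: A short proof by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Gleason's theorems on the failure and on the validity of the Nullstellensatz for perfectoid Tate algebras. The counterexample comes from Baire's theorem, directly in two variables. The same argument shows that Gleason's four sufficient conditions are all necessary in two or more variables.
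\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Hilbert's Nullstellensatz, the only field that occurs as a quotient of $\bbC[x_1,\dots,x_n]$ is $\bbC$ itself. Gleason \cite{Gle22} gives this property a name.

\begin{definition}
A field $C$ and a $C$-algebra $R$ form a \textit{Nullstellensatz pair} if $R/I=C$ for all maximal ideals $I\subseteq R$.
\end{definition}

An algebraically closed field forms such a pair with each of its polynomial rings. If it is complete and non-Archimedean, it also forms one with each of its Tate algebras \cite[\S 2.2]{Bos14}.

From now on $C$ is a perfectoid field, $k$ is its residue field, and $p$ is the characteristic of $k$. The perfectoid Tate algebra
\[R_n=C\langle x_1^{\pinf},\dots,x_n^{\pinf}\rangle\]
is the completion of $C[x_1^{\pinf},\dots,x_n^{\pinf}]$ for the Gauss norm. We write $\bbR^+$ for the group of positive real numbers.

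\begin{question}[{\cite[Question 1.5]{Gle22}}]\label{question}
For which $C$ and $n$ is $(C,R_n)$ a Nullstellensatz pair?
\end{question}

Gleason discovered that algebraic closedness is not enough. Our main purpose is to give a simple proof of his theorem.

\begin{theorem}[{\cite[Theorem 1.6]{Gle22}}]\label{negative}
If $|C^\times|\neq\bbR^+$, then for every $n\geq 2$ there is a maximal ideal $I\subseteq R_n$ with $R_n/I\neq C$.
\end{theorem}

\begin{example}
The theorem applies to $\bbC_p$, whose value group is $p^{\bbQ}$.
\end{example}

In the positive direction, Gleason showed that for $n=1$ algebraic closedness is the only condition \cite[Proposition 1.8]{Gle22}. For general $n$ he proved the following result, which we also reprove.

\begin{theorem}[{\cite[Theorem 1.9]{Gle22}}]\label{positive}
The pair $(C,R_n)$ is a Nullstellensatz pair for every $n$, provided that
\begin{enumerate}
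\item $C$ is algebraically closed,
\item $|C^\times|=\bbR^+$,
\item $C$ is spherically complete, and
\item $k$ is uncountable.
\end{enumerate}
\end{theorem}

The necessity of (3) and (4) is left open in \cite[Remark 1.10]{Gle22}, with the expectation that (3) is necessary and (4) is not. Our proof of Theorem~\ref{negative} settles both, and so completes the answer to Question~\ref{question}.

\begin{theorem}\label{converse}
If $(C,R_n)$ is a Nullstellensatz pair for some $n\geq 2$, then conditions \textup{(1)--(4)} all hold.
\end{theorem}

We now compare the methods. The proof of Theorem~\ref{negative} in \cite[\S 4]{Gle22} maps $R_3$ onto the completed perfected residue field of a Type III point. It describes this field by power series, sets up a division algorithm on leading monomials, and recursively builds a series that satisfies the estimates the algorithm requires. A finite \'etale Noether normalization then removes one variable. Dine and Garzella \cite[Theorem 1.3]{DG25} extend the same strategy to several radii. Both papers use three variables to reach the Type III field itself.

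Our argument replaces the recursive construction by one observation. Let $F$ be a complete perfect field of characteristic $p$, and let $A$ be a perfect subring of its valuation ring. If $a,b\in A$, $b\neq 0$ and $|g|<1$, then
\[y=\frac{a+g^{p^j}}{b}\ \text{ is close to }\ \frac ab\ \text{ for large $j$,}\qquad\text{and}\qquad g=(by-a)^{1/p^j}.\]
So if the fractions $a/b$ are dense in $F$, then so are the $y$ with $g\in A[y^{\pinf}]$. Baire's theorem gives a single $y$ that works, up to a small error, for countably many $g$ at once. This $y$ is the second coordinate of a surjection $R_2\to F$. No leading monomials, third variable or normalization appear, and the division algorithm reduces to summing a geometrically convergent series.

Apart from Baire's theorem and elementary valuation theory, Theorems~\ref{negative} and~\ref{converse} use only the basic tilting equivalence. In particular, we do not need the theorem that Zariski closed immersions of affinoid perfectoid spaces are surjective on functions, on which the reduction to characteristic $p$ in \cite{Gle22} rests. Our proof of Theorem~\ref{positive} uses neither tilting nor Hahn fields.

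\subsection{Acknowledgements}
Three ideas are taken from \cite{Gle22}: using a Type III point, storing small elements in one coordinate as high $p$-th powers, and proving Theorem~\ref{positive} by computing the dimension of a residue field. The dimension count is a form of the classical proof of the Nullstellensatz over uncountable fields; see \cite{Ami56}. Baire's theorem is used as in the standard construction of universal elements in analysis; see \cite{GE99}. The absolute values on rational function fields in Section~\ref{sec:counter} are Berkovich's points of Types II, III and IV \cite[\S 1.4.4]{Ber90}.

\section{Preparations}

A \textit{valued field} is a field $E$ with a nontrivial non-Archimedean absolute value $|\cdot|:E\to\bbR_{\geq 0}$. Its valuation ring is $O_E$, with maximal ideal $\frakm_E$. It is \textit{spherically complete} if every chain of closed discs (equivalently, every decreasing sequence of them) has a common point. We write $B^\circ$ for the power-bounded elements of a Banach algebra $B$. Finite sets count as countable.

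\subsection{Tilting}\label{sec:tilting}
Throughout, $K=C^\flat$ is the tilt of $C$. It is a complete perfect valued field of characteristic $p$, and such fields are exactly the perfectoid fields of characteristic $p$. Fix a nonzero $\varpi^\flat\in K$ such that $\varpi=(\varpi^\flat)^\sharp\in C$ satisfies $|p|\leq|\varpi|<1$. We use the following standard facts. They are tautologies when $C$ has characteristic $p$.

\begin{itemize}
\item[(T1)] We have $|K^\times|=|C^\times|$. The map $a\mapsto a^\sharp$ preserves absolute values and induces a ring isomorphism $O_K/\varpi^\flat\cong O_C/\varpi$. If $K$ is algebraically closed, so is $C$. See \cite[Lemma 3.4, Proposition 3.8]{Sch12}.
\item[(T2)] Tilting $B\mapsto B^\flat$ is an equivalence from perfectoid $C$-algebras to perfectoid $K$-algebras, and $B^\circ/\varpi\cong B^{\flat\circ}/\varpi^\flat$ naturally in $B$. The tilt of $R_n$ is $K\langle x_1^{\pinf},\dots,x_n^{\pinf}\rangle$, and $B$ is a perfectoid field if and only if $B^\flat$ is. See \cite[Theorem 5.2, Propositions 5.17 and 5.20, Lemma 5.21]{Sch12}.
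\end{itemize}

\subsection{Fields of countable type}

\begin{definition}
An extension of valued fields $F/E$ is \textit{of countable type} if $F$ has a dense $E$-subspace of countable dimension.
\end{definition}

\begin{lemma}\label{countgen}
Let $V$ be a vector space of countable dimension over a valued field $E$. Every $O_E$-submodule $M\subseteq V$ is countably generated.
\end{lemma}

\begin{proof}
A submodule $N\subseteq E$ is generated by any subset whose absolute values are cofinal in $|N|\subseteq\bbR$, so it is countably generated. In general, choose a basis $e_1,e_2,\dots$ of $V$ and put $M_i=M\cap(Ee_1+\dots+Ee_i)$. Then $M=\bigcup_i M_i$ and each $M_i/M_{i-1}$ embeds in $E$.
\end{proof}

An absolute value on the rational function field $K(t)$ extending that of $K$ extends uniquely to the perfect closure $K(t^{\pinf})$. We call the completion of $K(t^{\pinf})$ the \textit{completed perfection} of $K(t)$. It is perfect, because $|a^{1/p}-b^{1/p}|=|a-b|^{1/p}$.

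\begin{lemma}\label{criterion}
Let $K$ be algebraically closed, and give $K(t)$ an absolute value extending that of $K$. Suppose that a countable set $S\subseteq K$ has the following property:
\begin{equation}\label{star}
\text{for every $a\in K$ there is $s\in S$ with } |t-s|\neq|a-s|.
\end{equation}
Then the completed perfection $F$ of $K(t)$ is of countable type over $K$.
\end{lemma}

\begin{proof}
The $K$-algebra $V=K[t,(t-s)^{-1}:s\in S]$ has countable dimension. Given $a\in K$, write $t-a=(t-s)-(a-s)$ with $s$ as in \eqref{star}. The term of larger absolute value is a unit of $V$, so a geometric series shows that $(t-a)^{-1}$ lies in the closure $\overline V$. Since $K$ is algebraically closed, the ring $\overline V$ contains $K(t)$. Hence $\sum_{j\geq 0}V^{1/p^j}$ is dense in $F$, and it has countable dimension.
\end{proof}

\section{Results}

This section proves the positive result. It is not used in Section~\ref{sec:counter}.

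\begin{proof}[Proof of Theorem~\ref{positive}]
Let $I\subseteq R_n$ be a maximal ideal and put $L=R_n/I$. Maximal ideals of Banach rings are closed, so $L$ is a Banach ring for the quotient norm. Every nonzero commutative Banach ring has a multiplicative seminorm bounded by its norm \cite[Theorem 1.2.1]{Ber90}. On the field $L$ such a seminorm is an absolute value. It extends that of $C$, as one sees by applying the bound to $c$ and $c^{-1}$, and in particular it is non-Archimedean.

The image $V$ of $C[x_1^{\pinf},\dots,x_n^{\pinf}]$ is dense in $L$ for this absolute value. Thus $V\cap O_L$ surjects onto the residue field $\ell=O_L/\frakm_L$. By Lemma~\ref{countgen}, $\ell$ has countable dimension over $k$.

Suppose that there is some $t\in L\setminus C$. The discs
\[\{z\in C:|z-a|\leq|t-a|\}=\{z\in C:|t-z|\leq|t-a|\},\qquad a\in C,\]
form a chain. By (3) they have a common point $c$, and then $|t-c|\leq|t-a|$ for all $a\in C$. By (2) there is $\lambda\in C^\times$ with $|\lambda|=|t-c|$. The element $u=(t-c)/\lambda$ satisfies $|u|=1$ and $|u-a|\geq 1$ for all $a\in C$, so its residue $\bar u\in\ell$ is not in $k$. By (1), $k$ is algebraically closed, so $\bar u$ is transcendental over $k$. The elements $(\bar u-\alpha)^{-1}$ with $\alpha\in k$ are therefore linearly independent over $k$. By (4) there are uncountably many of them, a contradiction.
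\end{proof}

\section{The Counterexample}\label{sec:counter}

We prove Theorem~\ref{negative} in two steps. Lemma~\ref{baire} chooses a point in characteristic $p$, and Proposition~\ref{surjection} shows that evaluation at its untilt is surjective. In both statements, $F$ is a complete perfect valued extension of $K$ such that
\begin{itemize}
\item[(a)] $K(t^{\pinf})$ is dense in $F$ for some $t\in O_F$, and
\item[(b)] $F$ is of countable type over $K$.
\end{itemize}
Here $t$ is allowed to be algebraic over $K$.

\begin{lemma}\label{baire}
There is $y\in O_F$ such that
\[\frakm_F\subseteq O_K[t^{\pinf},y^{\pinf}]+\varpi^\flat O_F.\]
\end{lemma}

\begin{proof}
Put $A=O_K[t^{\pinf}]$. For $g\in\frakm_F$ let
\[U_g=\{y\in O_F: g\in A[y^{\pinf}]+\varpi^\flat O_F\}.\]

The set $U_g$ is open. Indeed, it is the union, over $P\in A[Y^{\pinf}]$, of the preimages of the open set $g+\varpi^\flat O_F$ under the continuous maps $y\mapsto P(y)$.

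The set $U_g$ is dense in $O_F$. By (a), it suffices to approximate fractions $a/b\in O_F$ with $a,b\in A$. Since $|g|<1$, the elements $y_j=(a+g^{p^j})/b$ tend to $a/b$, and they lie in $O_F$ for large $j$. They then lie in $U_g$, because the perfect ring $A[y_j^{\pinf}]$ contains $(by_j-a)^{1/p^j}=g$.

By (b), there is a dense subspace $V\subseteq F$ of countable dimension. By Lemma~\ref{countgen}, the $O_K$-module $V\cap\frakm_F$ has a countable generating set $G$. Baire's theorem, applied to the complete metric space $O_F$, gives a point $y\in\bigcap_{g\in G}U_g$. The $O_K$-module $A[y^{\pinf}]+\varpi^\flat O_F$ contains $G$. It therefore contains $(V\cap\frakm_F)+\varpi^\flat O_F$, which equals $\frakm_F$ because $V$ is dense.
\end{proof}

\begin{proposition}\label{surjection}
Let $L$ be the perfectoid field over $C$ whose tilt is $F$. There is a continuous surjection of $C$-algebras $R_2\to L$. Consequently, if $F\neq K$, then $(C,R_n)$ is not a Nullstellensatz pair for any $n\geq 2$.
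\end{proposition}

\begin{proof}
Take $y$ as in Lemma~\ref{baire}. Define $\varphi^\flat:R_2^\flat\to F$ by $x_1\mapsto t$ and $x_2\mapsto y$, and let $\varphi:R_2\to L$ be its untilt. By (T2), the induced maps
\[R_2^{\flat\circ}/\varpi^\flat\to O_F/\varpi^\flat\qquad\text{and}\qquad R_2^\circ/\varpi\to O_L/\varpi\]
are identified. The image of the first contains the maximal ideal of its target, so the same is true of the second. Choosing $\pi\in C$ with $|\varpi|<|\pi|<1$, we get
\[\frakm_L\subseteq\varphi(R_2^\circ)+\varpi O_L\subseteq\varphi(R_2^\circ)+\pi\frakm_L.\]
Given $z_0\in\frakm_L$, write successively $z_i=\varphi(f_i)+\pi z_{i+1}$ with $f_i\in R_2^\circ$ and $z_{i+1}\in\frakm_L$. Then $z_0=\varphi(\sum_{i\geq 0}\pi^if_i)$. Since $L=\frakm_L[1/\pi]$, the map $\varphi$ is surjective.

If $F\neq K$, then $L\neq C$. For $n\geq 2$, setting $x_3=\dots=x_n=0$ gives a surjection $R_n\to R_2$, so the field $L$ is a quotient of $R_n$.
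\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
It suffices to find a complete perfect $F\neq K$ satisfying (a) and (b). If $K$ is not algebraically closed, take a nontrivial finite extension $F=K(t)$, with $t$ scaled so that $|t|\leq 1$.

Now let $K$ be algebraically closed. By (T1) there is $r\in(0,1)$ outside $|K^\times|$. Give the rational function field $K(t)$ the Gauss absolute value $|\sum a_it^i|=\max|a_i|r^i$, and let $F$ be its completed perfection. Then (a) holds by construction. Since $|t|=r\neq|a|$ for all $a\in K$, Lemma~\ref{criterion} with $S=\{0\}$ gives (b).
\end{proof}

Two other choices of absolute value give the remaining necessary conditions.

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $(C,R_n)$ be a Nullstellensatz pair with $n\geq 2$. The first paragraph of the preceding proof shows that $K$ is algebraically closed, so (1) holds by (T1). Theorem~\ref{negative} gives (2). By Lemma~\ref{criterion} and Proposition~\ref{surjection}, no extension of the absolute value of $K$ to $K(t)$ with $|t|\leq 1$ can satisfy \eqref{star} for a countable set $S$. We construct such an extension if (4) or (3) fails.

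Suppose that $k$ is countable. By (T1), $k$ is also the residue field of $K$. Let $S\subseteq O_K$ be a set of representatives for it. The Gauss absolute value of radius $1$ has $|t-s|=1$ for all $s\in S$. If $a\in O_K$, then $|a-s|<1$ for some $s\in S$. If $a\notin O_K$, then $|a-s|>1$ for all $s\in S$. So \eqref{star} holds.

Suppose that $C$ has a decreasing sequence of closed discs, of radii $r_1\geq r_2\geq\dots$, with empty intersection. Since $C$ is complete, $\inf r_i>0$. After dropping finitely many discs, we have $r_i>|\varpi|r_1$ for all $i$. After translating and scaling, using (2), the first disc is $O_C$ and all $r_i>|\varpi|$. The isomorphism $O_K/\varpi^\flat\cong O_C/\varpi$ preserves the function $\max(|\cdot|,|\varpi|)$. It therefore turns our sequence into a decreasing sequence of discs $\{z\in K:|z-s_i|\leq r_i\}\subseteq O_K$ with empty intersection.

For each $a\in K$ there is now an index $i$ with $|s_i-a|>r_i$, and then $|s_j-a|=|s_i-a|$ for all $j\geq i$. Factoring into linear terms, we see that $|f(s_j)|$ is eventually constant and nonzero for every nonzero $f\in K[t]$. Hence $|f|=\lim_j|f(s_j)|$ defines an absolute value on $K(t)$, with $|t|\leq 1$. For $a$ and $i$ as above,
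\[|t-s_i|\leq r_i<|a-s_i|.\]
So \eqref{star} holds with $S=\{s_1,s_2,\dots\}$.
\end{proof}

\begin{remark}
Let $C$ be algebraically closed of characteristic $p$, with $k$ countable. The proof above gives a surjection from $R_3$ onto a field $F\neq C$ with $|F^\times|=|C^\times|$, and its kernel contains $x_3$. The last clause of \cite[Theorem 1.2]{DG25}, which asserts the existence of an irrational radius, would exclude this if read literally. That clause therefore appears to need an additional hypothesis. No result of \cite{DG25} or \cite{Gle22} is used in our proofs.
\end{remark}

\begin{thebibliography}{Ami56}

\bibitem[Ami56]{Ami56}
S.~A. Amitsur, \emph{Algebras over infinite fields}, Proc. Amer. Math. Soc. \textbf{7} (1956), 35--48.

\bibitem[Ber90]{Ber90}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Mathematical Surveys and Monographs 33, Amer. Math. Soc., 1990.

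\bibitem[Bos14]{Bos14}
S. Bosch, \emph{Lectures on formal and rigid geometry}, Lecture Notes in Mathematics 2105, Springer, 2014.

\bibitem[DG25]{DG25}
D. Dine and J.~J. Garzella, \emph{Abhyankar valuations, Pr\"ufer-Manis valuations, and perfectoid Tate algebras}, arXiv:2510.22678.

\bibitem[Gle22]{Gle22}
I. Gleason, \emph{Perfectoid Nullstellensatz: Results and counterexamples}, arXiv:2212.01901.

\bibitem[GE99]{GE99}
K.-G. Grosse-Erdmann, \emph{Universal families and hypercyclic operators}, Bull. Amer. Math. Soc. \textbf{36} (1999), 345--381.

\bibitem[Sch12]{Sch12}
P. Scholze, \emph{Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 245--313.

\end{thebibliography}

\end{document}
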